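\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=3pt,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\eps}{\varepsilon}
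\newcommand{\Gin}{G^{\mathrm{in}}_c}
\newcommand{\Gout}{G^{\mathrm{out}}_c}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\err}{err}

\title{\textbf{Universal decoding on general alphabets by betting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given standard Borel input and output alphabets and an input distribution, we construct one decoder whose random-coding error exponent equals that of maximum likelihood for every memoryless channel and every rate. No density, parametrization, or continuity is assumed. The same decoder is universal for all nonsingular finite-state channels. It is also universal for a class of Markov channels with continuous hidden states, which includes nonlinear intersymbol interference with any noise density and Gauss--Markov fading in colored noise. Earlier guarantees of this kind required finite alphabets or a separable, typically parametric, channel family. The decoder bets against the independence of each codeword and the output, using Laplace prediction on refining partitions, and selects the codeword with the most wealth. For finite inputs and finitely many states, one deterministic code sequence suffices. Counterexamples show that our nonsingularity and tightness assumptions cannot be dropped.
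\end{abstract}

\section{Introduction}
Universal decoding asks whether a receiver that does not know the channel can be as reliable as one that does. The usual criterion compares their error probabilities, averaged over a random codebook, on the exponential scale. On finite alphabets the answer is yes for memoryless and finite-state channels. On continuous alphabets it has been established one family at a time, under assumptions that reduce the family to a small set of representative likelihoods. Whether such assumptions are needed has, to our knowledge, remained open even for memoryless channels. We show that they are not needed there, and we remove them for broad classes of channels with memory.

For a memoryless channel with input law $P$ and joint input--output law $\mu$, both our decoder and the informed one have error probability $\exp\{-nE_r(R)+o(n)\}$ at rate $R$, where
\begin{equation}\label{eq:Er}
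E_r(R)=\inf_\nu\Big\{\KL(\nu\|\mu)+\big(\KL(\nu\|P\otimes\nu_Y)-R\big)^+\Big\}.
\end{equation}
The infimum is over joint laws $\nu$, and $\nu_Y$ is the output marginal. The decoder depends only on $P$ and on a fixed sequence of partitions of each alphabet. Without modification, it also matches maximum likelihood on finite-state channels (Theorem~\ref{thm:fsc}) and on Markov channels with general state spaces (Theorem~\ref{thm:markov}).

\paragraph{Universal decoding on finite alphabets.}
The maximum mutual information decoder of \citet{goppa} attains the random-coding exponent of every discrete memoryless channel \citep[Theorem~10.2]{ck}. \citet{gallager} proved that the random-coding bound is tight for the ensemble. \citet{ziv} gave a universal decoder for finite-state channels with deterministic state updates, and \citet{lz} extended its guarantee to hidden states. See \citet{ln} for a survey.

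\paragraph{Continuous alphabets and separability.}
\citet{merhav93} treated Gaussian channels with deterministic interference. \citet{fl} introduced the merging of decoders and proved universality for separable families, whose likelihoods are approximated by those of a countable or subexponential subfamily. Gaussian intersymbol interference is one example; \citet{hm} later gave an explicit decoder for it. \citet{hayashi} obtained universal exponent bounds for parametric families with general outputs. The individual-channel scheme of \citet{lf} needs no model, but on continuous alphabets it guarantees a rate determined by the empirical correlation. Most recently, Elkayam and Feder developed a theory based on pairwise error probabilities under exact or approximate separability \citep{ef1}, and treated Gaussian multi-antenna interference channels with spherical ensembles \citep{ef2}. These are the closest results. The classes considered here contain uncountably many mutually singular channels and channels with arbitrary measurable nonlinearities.

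\paragraph{Betting with refining partitions.}
Our construction comes from \citet{ramdas}. That paper mixes Laplace predictors over a generating sequence of partitions, and shows that the resulting wealth grows at the optimal rate for every two-sample problem on a standard Borel space. Its converse is a likelihood comparison with a least favorable null. We use both ideas, with the null hypothesis that a codeword is independent of the channel output. Refining partitions also appear in the exponentially optimal tests of \citet{tusnady}.

Optimal growth is not enough for decoding, because errors occur on exponentially rare events. The same gap is noted in \citep{ramdas}, whose error-exponent theorems are for finite alphabets.

\paragraph{From growth rates to error exponents.}
Competing with every quantized decoding metric is routine after \citet{fl} and \citet{merhav13}. The difficulty is to show that an informed decoder gains nothing from unquantized observations and unbounded memory. This can fail, even for a channel with two states (Proposition~\ref{prop:counter}). We tilt the channel toward the paths on which our bettor does poorly and extract a limiting law of finite blocks. The regret bound forces this law to carry little information at every resolution. We then concatenate copies of it to obtain an equally likely mode of channel behavior that defeats every decoder. The compactness step follows the occupation-measure method of \citet{dv} and \citet{de}. The concatenation for continuous states adapts the small-set argument in \citet{orey}.

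\paragraph{Scope of the guarantee.}
We use i.i.d.\ random codebooks and obtain universality for each fixed channel, which is the weak form in \citep{fl}. Uniformity over all memoryless channels is impossible (Proposition~\ref{prop:nonuniform}), although it holds over families that are compact in total variation (Corollary~\ref{cor:compact}). We do not claim to recover earlier results for spherical ensembles, or earlier uniform results for parametric channels with memory.

\section{Model, validity, and the informed benchmark}\label{sec:model}
Let $\X,\Y$ be standard Borel spaces and let $P$ be a law on $\X$. A \emph{channel} consists of a standard Borel state space $\Z$, a law for the initial state $\Xi_0$, and a kernel $W(dy,d\xi'\mid x,\xi)$ that produces the output and the next state. The receiver does not see the states. Let $\PP$ be the law of $\Xi_0$ and $(X_t,Y_t,\Xi_t)_{t\ge1}$ when the inputs are i.i.d.\ with law $P$, and let $\mu_n$ be the law of $(X^n,Y^n)$.

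A random codebook has $M\ge2$ independent codewords with law $P^n$, one of which is chosen uniformly and transmitted. A decoder is a measurable, possibly randomized, map from the codebook and output to an index. Write $\eps_n(M)$ for the error probability of a given decoder, averaged over the codebook. Write $\eps_n^*(M)$ for its infimum over all decoders, which is the error probability of maximum likelihood for the true channel. A decoder may ignore late symbols, so
\begin{equation}\label{eq:monotone}
\eps_n^*(M)\ge\eps_{n'}^*(M)\qquad(n'\ge n).
\end{equation}

\begin{definition}\label{def:universal}
A sequence of decoders is \emph{universal} for a channel if, for every $\delta>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:universal}
\eps_n(M)\le e^{\delta n}\eps_n^*(M)+e^{-n/\delta}\qquad\text{for all }2\le M\le e^{n/\delta}.
\end{equation}
\end{definition}
The additive term accommodates channels with $\eps_n^*=0$. Whenever $\eps_n^*(M)\ge e^{-O(n)}$ uniformly in $M$, the definition gives $n^{-1}\log(\eps_n/\eps_n^*)\to0$ at every rate.

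For a probability $\nu$ and a subprobability $\kappa$, let $\KL(\nu\|\kappa)=\int\log(d\nu/d\kappa)\,d\nu$, with value $\infty$ if $\nu\not\ll\kappa$. Since $-u\log u\le1$,
\begin{equation}\label{eq:logplus}
\int\log^+(d\nu/d\kappa)\,d\nu\le\KL(\nu\|\kappa)+1,
\end{equation}
and the log density is $\nu$-integrable when the divergence is finite. We use two standard facts about probability laws \citep{de,gray}. First, the variational formula states that $\KL(\nu\|\kappa)=\sup_f\{\nu(f)-\log\kappa(e^f)\}$, over bounded measurable $f$. Second, $\KL(\nu\|\kappa)$ is the increasing limit of its restrictions to any nested sequence of finite partitions that generates the sigma-field. For a law $\nu$ on $\X^k\times\Y^k$, put
\[
I(\nu)=\KL(\nu\|P^k\otimes\nu_Y).
\]
If $\nu$ has further coordinates, $I(\nu)$ refers to its input--output marginal.

A \emph{bet} is a measurable $\K:\X^n\times\Y^n\to[0,\infty)$ with $\int\K(x,y)\,P^n(dx)\le1$ for every $y$. It is an e-variable for the hypothesis that the codeword is independent of the output. Its decoder selects a codeword that maximizes $\K(\cdot,y)$.

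\begin{lemma}[Decoding by wealth]\label{lem:wealth}
The decoder of a bet $\K$ satisfies
\[
\eps_n(M)\le\bar\eps_n(M):=\int\min\{1,M/\K\}\,d\mu_n.
\]
\end{lemma}
\begin{proof}
Condition on the transmitted codeword $x$ and the output $y$. Every other codeword has law $P^n$. By Markov's inequality, its wealth is at least $\K(x,y)$ with probability at most $1/\K(x,y)$. Take a union bound.
\end{proof}

The next lemma is our only converse tool. It applies to every decoder and needs no dominating measure for the channel.

\begin{lemma}[Comparison with an independent output]\label{lem:converse}
Let $\gamma$ be a measure on $\X^n\times\Y^n$ of mass at least $1/2$. Suppose that $\gamma\le e^A\mu_n$, and that $\gamma\le e^BP^n\otimes Q$ for some law $Q$ on $\Y^n$. Then
\[
\eps_n^*(M)\ge2^{-7}\exp\{-A-(B-\log M)^+\}.
\]
\end{lemma}
\begin{proof}
Fix a decoder. Let $\psi(x,y)$ be the probability that, on output $y$, it does not select a uniformly chosen index whose codeword is $x$, when the other codewords are independent with law $P^n$. Its error probability is $\int\psi\,d\mu_n$.

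Fix $y$ and $0<u<1/8$. Put $C=\{x:\psi(x,y)\le u\}$ and $p=P^n(C)$. A random codebook has $N\sim\mathrm{Bin}(M,p)$ codewords in $C$, and at most one of them is selected. Hence
\[
Mpu\ge M\int_C\psi(x,y)\,P^n(dx)\ge\E(N-1)^+=p\sum_{i=0}^{M-1}\{1-(1-p)^i\}.
\]
By concavity in $i$, the sum is at least
\[
\tfrac M2\{1-(1-p)^{M-1}\}\ge\tfrac M2(1-e^{-Mp/2})\ge\tfrac M8\min\{1,Mp\}.
\]
Since $u<1/8$, it follows that $p\le8u/M$.

Now take $u=2^{-5}\min\{1,Me^{-B}\}$. Integrating over $y$ gives $\gamma(\psi\le u)\le8ue^B/M\le1/4$. Thus $\gamma(\psi>u)\ge1/4$ and $\int\psi\,d\mu_n\ge e^{-A}u/4$.
\end{proof}

\section{A universal partition decoder}\label{sec:decoder}
\subsection{Blockwise Laplace prediction}
Choose nested finite partitions $(\A_j)$ of $\X$ and $(\B_j)$ of $\Y$ that generate the two sigma-fields. An expert is indexed by a block length $k\ge1$, a resolution $j\ge1$, and an offset $0\le o<k$. Its blocks occupy times $t+1,\ldots,t+k$ for $t$ in
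\[
T_{n,k,o}=\{t\in\{o,o+k,o+2k,\ldots\}:t+k\le n\}.
\]
Let $a_i\in\A_j^k$ and $b_i\in\B_j^k$ be the cells containing the $i$th input and output blocks. Let $\A^+$ be the set of cells in $\A_j^k$ with positive $P^k$-probability. Write $N_i(a,b)$ for the number of earlier blocks in the cell pair $(a,b)$, and put $N_i(b)=\sum_aN_i(a,b)$. The expert's wealth is
\[
\K_n^{k,j,o}(x,y)=\prod_i\frac{N_i(a_i,b_i)+1}{N_i(b_i)+|\A^+|}\cdot\frac1{P^k(a_i)},
\]
or zero if some $a_i\notin\A^+$. For fixed $y$, the product of the Laplace probabilities is a probability mass function of $(a_i)$. Each expert is therefore a bet.

Fix integers $1\le J_n\le n$ with $J_n\to\infty$, and set
\begin{equation}\label{eq:decoder}
\K_n=J_n^{-3}\sum_{k\le J_n}\sum_{j\le J_n}\sum_{o<k}\K_n^{k,j,o}.
\end{equation}
This is a bet that takes finitely many values and is $\PP$-almost surely positive. We call its decoder the \emph{partition decoder}. In Sections~\ref{sec:decoder}--\ref{sec:markov}, $\eps_n$ and $\bar\eps_n$ refer to it.

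\begin{lemma}[Pathwise regret]\label{lem:regret}
Let $k,j\le J_n$ and $o<k$. For every positive conditional mass function $q(a\mid b)$ on $\A^+$, and all data with $\K_n^{k,j,o}>0$,
\[
\log\K_n\ge\sum_i\log\frac{q(a_i\mid b_i)}{P^k(a_i)}-\big(|\A_j|^k|\B_j|^k+3\big)\log(n+1).
\]
\end{lemma}
\begin{proof}
Put $D=|\A^+|$. Fix an output cell $b$ that occurs $N$ times, with input counts $(N_a)$. The product of its Laplace probabilities is
\[
\binom{N+D-1}{D-1}^{-1}\frac{\prod_aN_a!}{N!}\ge(n+1)^{-D}\prod_aq(a\mid b)^{N_a},
\]
because a multinomial probability is at most one. Multiply over $b$ and include the weight $J_n^{-3}$.
\end{proof}

\subsection{Information recovery on the error event}\label{sec:tilt}
Fix a channel. Call a sequence of pairs $(n,M_n)$, with $n$ in an infinite set of integers, \emph{convergent} if
\[
\tfrac1n\log M_n\to R<\infty,\qquad
-\tfrac1n\log\bar\eps_n(M_n)\to E<\infty,\qquad
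-\tfrac1n\log\eps_n^*(M_n)\to E^*\in[0,\infty].
\]
If \eqref{eq:universal} fails for some $\delta$ and infinitely many $n$, there is a convergent sequence with $E\le1/\delta$ and $E^*\ge E+\delta$. To prove universality it therefore suffices to show that
\begin{equation}\label{eq:goal}
E^*\le E\quad\text{for every convergent sequence.}
\end{equation}

Fix a convergent sequence. Let $F_n$ be events determined by the path up to time $n$ such that
\[
z_n=\E\big[\one_{F_n}\min\{1,M_n/\K_n\}\big]\ge e^{-O(n)}.
\]
Unless stated otherwise, $F_n$ is the whole space, so that $z_n=\bar\eps_n(M_n)$. Define the tilted law $d\QQ_n=z_n^{-1}\one_{F_n}\min\{1,M_n/\K_n\}\,d\PP$. Taking logarithms of its density gives
\[
\KL(\QQ_n\|\PP)+\E_{\QQ_n}\log^+(\K_n/M_n)=-\log z_n.
\]
Let $\Lim$ denote the limit along a fixed free ultrafilter on the block lengths of the sequence. Put
\[
\alpha=\Lim\tfrac1n\KL(\QQ_n\|\PP),\qquad
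\beta=R+\Lim\tfrac1n\E_{\QQ_n}\log^+(\K_n/M_n).
\]
Both are finite, $\beta\ge R$, and
\begin{equation}\label{eq:budget}
\alpha+\beta-R=\Lim\big(-\tfrac1n\log z_n\big),\qquad
\Lim\tfrac1n\E_{\QQ_n}\log\K_n\le\beta.
\end{equation}

The $k$-block at time $t$ is $\mathbf B_t=(\Xi_t,(X_s,Y_s,\Xi_s)_{s=t+1}^{t+k})$. Let $\Pi^k(\xi,\cdot)$ be the law under the channel of the $k$ steps that follow state $\xi$. For bounded $f$, write $(\Pi^ke^f)(\xi)=\int e^{f(\xi,v)}\,\Pi^k(\xi,dv)$. Define
\[
\nu^{k,o}(C)=\Lim\frac kn\sum_{t\in T_{n,k,o}}\QQ_n(\mathbf B_t\in C),\qquad
\sigma(C)=\Lim\frac1n\sum_{t=0}^{n-1}\QQ_n(\Xi_t\in C).
\]
These are finitely additive probabilities on all measurable sets. Integration of a bounded measurable function commutes with $\Lim$, by uniform approximation with simple functions.

\begin{lemma}[Limiting block law]\label{lem:limit}
Let $\nu$ be a convex combination of $\nu^{k,0},\ldots,\nu^{k,k-1}$, and let $\nu_0$ be its initial-state marginal.
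\begin{enumerate}[label=(\alph*)]
\item For every bounded measurable $f$, we have $\nu(f)-\nu_0(\log\Pi^ke^f)\le k\alpha$.
\item If $\sigma$ is countably additive, then so is $\nu$, and
\[
\KL(\nu\|\nu_0\otimes\Pi^k)\le k\alpha,\qquad I(\nu)\le k\beta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the Markov property, $\prod_{t\in T_{n,k,o}}e^{f(\mathbf B_t)}/(\Pi^ke^f)(\Xi_t)$ has $\PP$-mean one. The variational formula bounds the $\QQ_n$-mean of its logarithm by $\KL(\QQ_n\|\PP)$. Multiplying by $k/n$ and applying $\Lim$ proves (a) for $\nu^{k,o}$. The inequality is linear in $\nu$, so it passes to convex combinations.

Suppose $\sigma$ is countably additive. Then so is $\nu_0$, because $\nu_0\le k\sigma$. Let $C_i\downarrow\varnothing$ and apply (a) to $f=\theta\one_{C_i}$, with $\theta>0$. The functions $\log\Pi^ke^f$ lie in $[0,\theta]$ and decrease pointwise to zero. Dominated convergence gives $\lim_i\nu(C_i)\le k\alpha/\theta$. As $\theta$ is arbitrary, $\nu$ is countably additive.

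Jensen's inequality gives $\log(\nu_0\otimes\Pi^k)(e^f)\ge\nu_0(\log\Pi^ke^f)$. The divergence bound now follows from (a) and the variational formula.

Finally, fix $j$ and a positive predictor $q$. Since $\QQ_n\ll\PP$, input cells outside $\A^+$ receive no mass. Take $\QQ_n$-expectations in Lemma~\ref{lem:regret}, multiply by $k/n$, and use \eqref{eq:budget}. For each offset, and hence for $\nu$, this gives
\[
\sum_{a\in\A^+,\,b\in\B_j^k}\nu(a,b)\log\frac{q(a\mid b)}{P^k(a)}\le k\beta.
\]
The supremum of the left side over $q$ is the divergence between $\nu$ and $P^k\otimes\nu_Y$ on the partition $\A_j^k\times\B_j^k$. These partitions are nested and generating. Letting $j\to\infty$ gives $I(\nu)\le k\beta$.
\end{proof}

\section{Memoryless and finite-state channels}\label{sec:finite}
\subsection{The exact exponent of a memoryless channel}
A memoryless channel has one state. Write $\mu=\mu_1$, so that $I(\mu)$ is the mutual information, possibly infinite.

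\begin{theorem}[Universality for all memoryless channels]\label{thm:memoryless}
The partition decoder is universal for every memoryless channel from $\X$ to $\Y$. If $n^{-1}\log M_n\to R<\infty$, then
\[
\lim_n-\tfrac1n\log\eps_n(M_n)=\lim_n-\tfrac1n\log\eps_n^*(M_n)=E_r(R)\in[0,\infty].
\]
The exponent is positive exactly when $R<I(\mu)$.
\end{theorem}
\begin{proof}
Let $\nu$ satisfy $\KL(\nu\|\mu)+I(\nu)<\infty$. Put $h=d\nu/d\mu$ and $l=d\nu/d(P\otimes\nu_Y)$. For $\eta>0$, restrict $\nu^n$ to the event
\[
\sum_{t\le n}\log h(X_t,Y_t)\le n\{\KL(\nu\|\mu)+\eta\},\qquad
\sum_{t\le n}\log l(X_t,Y_t)\le n\{I(\nu)+\eta\}.
\]
Its probability tends to one by the law of large numbers. Apply Lemma~\ref{lem:converse} with $Q=\nu_Y^n$, let $\eta\downarrow0$, and optimize over $\nu$. This yields
\[
\limsup_n-\tfrac1n\log\eps_n^*(M_n)\le E_r(R).
\]
Along any convergent sequence, Lemma~\ref{lem:limit} with $k=1$ supplies $\nu$ with $\KL(\nu\|\mu)\le\alpha$ and $I(\nu)\le\beta$. By \eqref{eq:budget}, $E_r(R)\le\alpha+\beta-R=E$. This proves \eqref{eq:goal}. It also shows that $\liminf_n-n^{-1}\log\bar\eps_n(M_n)\ge E_r(R)$. The limits follow from $\eps_n^*\le\eps_n\le\bar\eps_n$.

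If $R\ge I(\mu)$, the choice $\nu=\mu$ gives $E_r(R)=0$. Conversely, if $E_r(R)=0$, there are laws $\nu_i$ with $\KL(\nu_i\|\mu)\to0$ and $\limsup_iI(\nu_i)\le R$. By Pinsker's inequality they converge to $\mu$ in total variation. Passing to the limit on each finite partition gives $I(\mu)\le R$.
\end{proof}

\begin{corollary}[Uniformity on compact families]\label{cor:compact}
Consider a family of memoryless channels whose one-letter laws $\mu$ form a compact set in total variation. For every $\delta>0$ and all large $n$, \eqref{eq:universal} holds simultaneously over the family.
\end{corollary}
\begin{proof}
Otherwise there is a convergent sequence with $E^*>E$ in which the law $\mu^{(n)}$ varies with $n$ and tends to some $\mu$ in total variation. Since $\mu^{(n)}(e^f)\to\mu(e^f)$ for bounded $f$, the proof of Lemma~\ref{lem:limit} still gives $\nu$ with $\KL(\nu\|\mu)\le\alpha$ and $I(\nu)\le\beta$.

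Choose sets $C_n$ with $\mu(C_n)\to1$ on which $\mu\le(1+o(1))\mu^{(n)}$. Then $\nu(C_n)\to1$. With $h,l$ as above, the law $\nu_n=\nu(\cdot\mid C_n)$ is dominated by both $(1+o(1))h\,\mu^{(n)}$ and $(1+o(1))l\,P\otimes\nu_Y$. Under $\nu_n$, the variables $\log h$ and $\log l$ are uniformly integrable, and their means converge to their $\nu$-means. The weak law for triangular arrays and Lemma~\ref{lem:converse} give $E^*\le\alpha+\beta-R=E$, a contradiction.
\end{proof}

\subsection{Hidden finite states}
Let $\Z$ be finite. For states $s,s'$, define a subprobability on $\X^k\times\Y^k$ by
\[
\kappa^k_{s,s'}(C)=\Pi^k\big(s,\{(X^k,Y^k)\in C,\ \Xi_k=s'\}\big).
\]
Call the channel \emph{nonsingular} if, for each nonzero $\kappa^1_{s,s'}$, there is a law $Q$ on $\Y$ such that $\kappa^1_{s,s'}$ and $P\otimes Q$ are not mutually singular. This holds automatically if either alphabet is countable, or if all output laws have densities with respect to one sigma-finite measure. State transitions may depend on the input, and the state chain may be periodic or reducible.

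\begin{theorem}[Universality for finite-state channels]\label{thm:fsc}
The partition decoder is universal for every nonsingular finite-state channel, whatever its number of states. For each such channel, $\eps_n^*(M)\ge e^{-O(n)}$ uniformly in $M\ge2$.
\end{theorem}
\begin{proof}
For each nonzero $\kappa^k_{s,s'}$, there are laws $\rho_{s,s'}$ and $Q_{s,s'}$ and a finite constant $C_k$ with
\begin{equation}\label{eq:fallback}
\rho_{s,s'}\le C_k\,\kappa^k_{s,s'},\qquad \rho_{s,s'}\le C_k\,P^k\otimes Q_{s,s'}.
\end{equation}
For $k=1$, normalize the minimum of $\kappa^1_{s,s'}$ and $P\otimes Q$. For larger $k$, multiply these laws along a possible state path from $s$ to $s'$. Doing the same along a possible path of length $n$ and applying Lemma~\ref{lem:converse} proves the last assertion.

Fix a convergent sequence and an integer $k$. Put $m=\lfloor n/k\rfloor$ and $S=\log|\Z|$. Partition the sample space by the value of $(\Xi_0,\Xi_k,\ldots,\Xi_{mk})$. Let $(s_0,\ldots,s_m)$ be a value that contributes most to $\bar\eps_n(M_n)$, and let $F_n$ be the corresponding event. Then $z_n\ge|\Z|^{-m-1}\bar\eps_n(M_n)$, so \eqref{eq:budget} gives
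\begin{equation}\label{eq:fsc-budget}
\alpha+\beta-R\le E+S/k.
\end{equation}

Since $\Z$ is finite, Lemma~\ref{lem:limit}(b) applies to $\nu=\nu^{k,0}$. Let $w(s,s')=\nu(\Xi_0=s,\Xi_k=s')$. This is the $\Lim$ of the fraction of indices $i\le m$ with $(s_{i-1},s_i)=(s,s')$. When $w(s,s')>0$, let $\nu_{s,s'}$ be the conditional law of $(X^k,Y^k)$ under $\nu$ given these two states. Summing over such pairs,
\begin{align}
\sum w(s,s')\,\KL(\nu_{s,s'}\|\kappa^k_{s,s'})&\le k\alpha+S,\label{eq:fsc-a}\\
\sum w(s,s')\,\KL(\nu_{s,s'}\|P^k\otimes\nu_Y)&\le k\beta+2S.\label{eq:fsc-b}
\end{align}
Indeed, the left side of \eqref{eq:fsc-a} equals the divergence between $\nu$ and $\nu_0\otimes\Pi^k$ on the coordinates $(\Xi_0,X^k,Y^k,\Xi_k)$, plus the conditional entropy $H_\nu(\Xi_k\mid\Xi_0)\le S$. For \eqref{eq:fsc-b}, use $\nu_{s,s'}\le\nu_{XY}/w(s,s')$ to bound the left side by $I(\nu)+H(w)$.

Extend the chosen state sequence by one possible transition $s_m\to s_{m+1}$, and put $n'=(m+1)k\ge n$. Every measure $\kappa^k_{s_{i-1},s_i}$ is nonzero, and
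\[
\PP(\Xi_0=s_0)\bigotimes_{i=1}^{m+1}\kappa^k_{s_{i-1},s_i}\le\mu_{n'}.
\]
The prefactor is bounded below, since there are finitely many states. Draw $m+1$ independent blocks. The $i$th has law $\nu_{s_{i-1},s_i}$ if $w(s_{i-1},s_i)>0$, and law $\rho_{s_{i-1},s_i}$ otherwise.

Compare this product law with two measures. The first is $\bigotimes_i\kappa^k_{s_{i-1},s_i}$. The second has independent inputs with law $P^{n'}$, and output blocks with law $\nu_Y$ or $Q_{s_{i-1},s_i}$ according to the same rule. Each log density is a sum of independent variables drawn from finitely many integrable laws. It is therefore within $o(n)$ of its mean with probability tending to one, uniformly in the state sequence. Blocks that use $\rho$ have limiting frequency zero and bounded cost by \eqref{eq:fallback}. After division by $n$, the two means thus have $\Lim$ at most $\alpha+S/k$ and $\beta+2S/k$.

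Restrict the product law to the event that both log densities are close to their means. Lemma~\ref{lem:converse}, \eqref{eq:monotone}, and \eqref{eq:fsc-budget} give
\[
E^*\le\alpha+\beta-R+3S/k\le E+4S/k.
\]
Letting $k\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{One deterministic code for finite inputs}
With finite inputs, the codebook can also be fixed in advance. The selection argument follows \citet{fl}.

\begin{corollary}[A universal code]\label{cor:deterministic}
Let $\X$ be finite and $n^{-1}\log M_n\to R<\infty$. Choose $J_n$ so that $N_n:=|\X|J_n^2|\B_{J_n}|\le\sqrt n$ for large $n$. There is one sequence of deterministic codebooks, of sizes $M_n$, with the following property. On every finite-state channel from $\X$ to $\Y$, its average error probability under the partition decoder is at most $e^{o(n)}\eps_n^*(M_n)$.
\end{corollary}
\begin{proof}
The decoder sees outputs only through their cells in $\B_{J_n}$. A channel with at most $J_n$ states is then described by an array $V$ of $N_n$ transition probabilities. The error probability $\err(\mathcal C,V,s)$ of codebook $\mathcal C$ from initial state $s$ is a homogeneous polynomial of degree $n$ in these entries, with nonnegative coefficients. Use this polynomial for all nonnegative arrays.

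Round each entry down to the grid $\{e^{-i/n}:0\le i\le n^3\}\cup\{0\}$, obtaining $\widetilde V$. Paths that use an entry smaller than $e^{-n^2}$ have total probability at most $nN_ne^{-n^2}$. Hence
\[
\err(\mathcal C,\widetilde V,s)\le\err(\mathcal C,V,s)\le e\cdot\err(\mathcal C,\widetilde V,s)+nN_ne^{-n^2}.
\]
There are at most $L_n=J_n(n^3+2)^{N_n}=e^{o(n)}$ pairs $(\widetilde V,s)$. By Markov's inequality and a union bound, some codebook has error at most $2L_n$ times the ensemble average for every such pair. Averaging over the initial state, its error on any fixed finite-state channel is eventually at most $2eL_n\eps_n(M_n)+nN_ne^{-n^2}$. The channel is nonsingular because $\X$ is finite, so both conclusions of Theorem~\ref{thm:fsc} apply.
\end{proof}

\section{Markov channels on general state spaces}\label{sec:markov}
\subsection{Assumptions and concrete channels}
Let $S_t$ be a hidden variable in a standard Borel space $\mathcal S$, and put
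\[
U_t=(X_t,Y_t,S_t)\in\U=\X\times\Y\times\mathcal S.
\]
A \emph{Markov channel of order $d\ge1$} has the window $\Xi_t=(U_{t-d+1},\ldots,U_t)\in\Z=\U^d$ as its state. Thus $(Y_t,S_t)$ may depend on $X_t$ and on the last $d$ inputs, outputs, and hidden variables. We make three assumptions, of the kind used for large deviations of Markov chains \citep{dv}.

\begin{enumerate}[label=(M\arabic*)]
\item There are laws $Q$ on $\Y$ and $\pi$ on $\mathcal S$ such that, given $(X_t,\Xi_{t-1})$, the pair $(Y_t,S_t)$ has a jointly measurable density with respect to $Q\otimes\pi$.
\item For some $g\ge d$, the laws of $\Xi_g$ given $\Xi_0=\xi$, for $\xi\in\Z$, are all equivalent to one law $\Lambda$.
\item There are a measurable $V:\Z\to[0,\infty)$ and $c_V<\infty$ such that $\E\exp\sum_{t=0}^{n-1}V(\Xi_t)\le e^{c_Vn}$ for all $n$. Moreover, for each $L<\infty$,
\[
\omega_L(u):=\sup\big\{\Pi^g(\xi,\{\Xi_g\in C\}):V(\xi)\le L,\ \Lambda(C)\le u\big\}\longrightarrow0\quad(u\downarrow0).
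\]
\end{enumerate}

\begin{example}[Nonlinear interference with arbitrary noise]
Suppose that $Y_t$ is drawn from a law depending only on $X_{t-d},\ldots,X_t$, and that these laws have densities with respect to one sigma-finite measure. Then (M1) holds with no hidden variable. The law of $\Xi_{2d}$ does not depend on $\Xi_0$, so (M2) and (M3) hold with $g=2d$ and $V=0$. This includes
\[
Y_t=F(X_{t-d},\ldots,X_t)+Z_t
\]
for every measurable vector-valued $F$, every i.i.d.\ noise with a Lebesgue density, and every input law.
\end{example}

\begin{example}[Gauss--Markov fading in colored noise]
Let
\[
Y_t=F(X_{t-p},\ldots,X_t,H_t)+Z_t,
\]
where $p\ge1$ and $F$ is measurable. Let $H$ and $Z$ be independent stable Gaussian vector autoregressions of order at most $p$, with nonsingular innovation covariances. They are independent of the inputs and start from fixed values or in stationarity. Take $S_t=H_t$ and $d=2p$. The window determines the vector $\zeta$ of the last $p$ values of $(H,Z)$, and (M1) holds with Gaussian $Q$ and $\pi$.

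For $g=3p$, the window $\Xi_g$ is a fixed function of fresh inputs and of $(H_t,Z_t)_{p<t\le3p}$. Given $\Xi_0$, the latter vector is Gaussian with a fixed nonsingular covariance and a mean that is linear in $\zeta$. These Gaussian laws are equivalent, and their density ratios are bounded in $L^2$ for bounded $\zeta$. This gives (M2) and the second part of (M3), with $V=c|\zeta|^2$. By stability, the mean norm and covariance operator norm of $(H_t,Z_t)_{t\le n}$ are bounded in $n$. The first part of (M3) follows for small $c>0$.
\end{example}

\subsection{Joining blocks at bounded cost}
Put $\lambda=P\otimes Q\otimes\pi$. Let $p_k(\xi;\cdot)$ be the density of $(U_1,\ldots,U_k)$ given $\Xi_0=\xi$ with respect to $\lambda^k$. By (M1) and (M2), $\Lambda\ll\lambda^d$. Conditions (M2) and (M3) are unchanged when $\Lambda$ is replaced by an equivalent law. We may therefore take $\Lambda=\lambda^d(\cdot\mid\Z_0)$ for a measurable set $\Z_0$. Put $\ell=2g-d$.

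\begin{lemma}[Bridges]\label{lem:bridge}
Under (M1) and (M2), there is a measurable function $q$ with
\[
0\le q(\xi;v,\xi')\le\min\{1,p_{2g}(\xi;v,\xi')\},\qquad \xi,\xi'\in\Z,\quad v\in\U^\ell,
\]
and the following property. There are measurable sets $\Gout,\Gin\subseteq\Z$, increasing as $c\downarrow0$, with $\bigcup_c\Gout=\Z$ and $\Lambda(\bigcup_c\Gin)=1$, such that
\[
\int q(\xi;v,\xi')\,\lambda^\ell(dv)\ge c':=\tfrac13c^2\lambda^d(\Z_0)\qquad(\xi\in\Gout,\ \xi'\in\Gin).
\]
\end{lemma}
\begin{proof}
Write $v=(u,\zeta,u')$ with $u,u'\in\U^{g-d}$ and $\zeta\in\Z$, and define
\[
q(\xi;v,\xi')=\min\{1,p_g(\xi;u,\zeta)\}\,\min\{1,p_g(\zeta;u',\xi')\}.
\]
The upper bounds follow from the Markov property. Let
\[
r(\xi,\zeta)=\int\min\{1,p_g(\xi;u,\zeta)\}\,\lambda^{g-d}(du).
\]
By (M2), for every $\xi$ we have $r(\xi,\zeta)>0$ for $\Lambda$-almost every $\zeta$. Set
\[
\Gout=\{\xi:\Lambda(r(\xi,\cdot)\ge c)\ge2/3\},\qquad
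\Gin=\{\xi':\Lambda(r(\cdot,\xi')\ge c)\ge2/3\}.
\]
The first family exhausts $\Z$, and the second exhausts a set of full $\Lambda$-measure by Fubini's theorem. For $\xi\in\Gout$ and $\xi'\in\Gin$, both $r(\xi,\zeta)$ and $r(\zeta,\xi')$ are at least $c$ on a set of $\Lambda$-measure at least $1/3$. Finally, $\int q\,d\lambda^\ell=\int r(\xi,\zeta)r(\zeta,\xi')\,\lambda^d(d\zeta)$.
\end{proof}

\begin{theorem}[Universality for Markov channels]\label{thm:markov}
The partition decoder is universal for every Markov channel that satisfies (M1)--(M3), whatever its order and hidden state space. For each such channel, $\eps_n^*(M)\ge e^{-O(n)}$ uniformly in $M\ge2$.
\end{theorem}
\begin{proof}
Fix a convergent sequence and take $F_n$ to be the whole space. Then $\alpha+\beta-R=E$. For each $k$, let $\bar\nu^k=k^{-1}\sum_{o<k}\nu^{k,o}$. It is the limit of averages over all starting times, so each of its state marginals equals $\sigma$.

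\emph{Compactness.} Apply the variational formula to truncations of $\sum_{t<n}V(\Xi_t)$. Together with Markov's inequality, this gives $\sigma(V>L)\le(\alpha+c_V)/L$. Next apply Lemma~\ref{lem:limit}(a) to $\bar\nu^g$ with $f=\theta\one\{V(\Xi_0)\le L,\ \Xi_g\in C\}$. The two bounds yield
\[
\sigma(C)\le\frac{\alpha+c_V}L+\frac{g\alpha+\log\{1+e^\theta\omega_L(\Lambda(C))\}}\theta.
\]
Choosing $L$ and $\theta$ large shows that $\sigma(C)\to0$ as $\Lambda(C)\to0$. Thus $\sigma$ is countably additive and $\sigma\ll\Lambda\ll\lambda^d$.

\emph{The block law.} Fix $0<\eta<1$. Choose $c>0$ so small that $\PP(\Xi_0\in\Gout)\ge1/2$ and
\[
G=\Gin\cap\Gout\cap\{d\sigma/d\lambda^d\le1/c\}
\]
satisfies $\sigma(G)\ge1-\eta/2$. This choice does not involve a block length.

For $k>d$, let $\nu$ be the law of $(U_1,\ldots,U_k)$ under $\bar\nu^k$. Call its first $d$ symbols the \emph{entry} and its last $d$ symbols the \emph{exit}. Both have law $\sigma$. A string of $k$ symbols is the same as an initial window followed by $k-d$ steps, and under this identification $\nu=\bar\nu^{k-d}$. Lemma~\ref{lem:limit}(b), used with lengths $k-d$ and $k$, gives
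\[
\KL(\nu\|\sigma\otimes\Pi^{k-d})\le k\alpha,\qquad I(\nu)\le k\beta.
\]
Put $h=d\nu/d(\sigma\otimes\Pi^{k-d})$ and $l=d\nu_{XY}/d(P^k\otimes\nu_Y)$. Let $\nu'$ be $\nu$ conditioned on both entry and exit lying in $G$. Then $\nu'\le\nu/(1-\eta)$, so \eqref{eq:logplus} gives
\begin{equation}\label{eq:means}
\nu'(\log^+h)\le\frac{k\alpha+1}{1-\eta},\qquad
\nu'(\log^+l)\le\frac{k\beta+1}{1-\eta}.
\end{equation}

\emph{Concatenation.} Let $m=\lceil n/k\rceil$ and $n'=m(k+\ell)\ge n$. Define a law $\Gamma$ on paths of length $n'$ as follows. Draw $\Xi_0$ from its law conditioned on $\Gout$. Independently, draw blocks $\mathbf u_1,\ldots,\mathbf u_m$ i.i.d.\ from $\nu'$. Before block $i$, insert a bridge $v_i\in\U^\ell$ whose $\lambda^\ell$-density is proportional to $q(\xi;\cdot,\xi')$. Here $\xi'$ is the entry of block $i$, and $\xi$ is the exit of block $i-1$, or $\Xi_0$ when $i=1$. Every normalizing constant is at least $c'$.

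Under $\PP$, the density of a bridge and the following block is $p_{2g}(\xi;v_i,\xi')$ times the density $p_{k-d}(\xi';\cdot)$ of the rest of the block. Since $q\le p_{2g}$ and $d\sigma/d\lambda^d\le1/c$ on $G$,
\begin{equation}\label{eq:dom1}
\frac{d\Gamma}{d\PP}\le2\prod_{i=1}^m\frac{h(\mathbf u_i)}{cc'(1-\eta)}.
\end{equation}
Since $q\le1$, the joint law of the bridges and blocks is at most $\{c'(1-\eta)\}^{-m}(\lambda^\ell\otimes\nu)^{\otimes m}$. Its input--output marginal therefore satisfies
\begin{equation}\label{eq:dom2}
\frac{d\Gamma_{XY}}{d(P^{n'}\otimes\widetilde Q)}\le\prod_{i=1}^m\frac{l(\mathbf u_i)}{c'(1-\eta)},
\qquad \widetilde Q=(Q^\ell\otimes\nu_Y)^{\otimes m}.
\end{equation}

By \eqref{eq:means} and the law of large numbers, the event
\[
\sum_i\log^+h(\mathbf u_i)\le m\,\frac{k\alpha+2}{1-\eta},\qquad
\sum_i\log^+l(\mathbf u_i)\le m\,\frac{k\beta+2}{1-\eta}
\]
has $\Gamma$-probability tending to one. Restrict $\Gamma$ to this event, and let $\gamma$ be the input--output marginal. The second condition depends only on inputs and outputs. By \eqref{eq:dom1} and \eqref{eq:dom2}, Lemma~\ref{lem:converse} applies at length $n'$ with
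\[
A=\log2+m\Big(\frac{k\alpha}{1-\eta}+C_\eta\Big),\qquad
B=m\Big(\frac{k\beta}{1-\eta}+C_\eta\Big),
\]
where $C_\eta=2/(1-\eta)-\log\{cc'(1-\eta)\}>0$ does not depend on $k$. Using \eqref{eq:monotone}, $m/n\to1/k$, and $\beta\ge R$, we obtain
\[
E^*\le\frac{\alpha+\beta}{1-\eta}-R+\frac{2C_\eta}k.
\]
Let $k\to\infty$ and then $\eta\downarrow0$. This proves \eqref{eq:goal}.

For the last assertion, fix a small $c$ and repeat the concatenation with each block replaced by one window drawn from $\Lambda(\cdot\mid\Gin\cap\Gout)$. The resulting law has density $e^{O(n)}$ with respect to the channel law, and its input--output marginal has density $e^{O(n)}$ with respect to $(P\otimes Q)^{n'}$. Lemma~\ref{lem:converse} finishes the proof.
\end{proof}

\section{Limits of universality}\label{sec:limits}
The following results concern all decoders, including those tailored to the family in question. Addition of binary strings is coordinatewise modulo two.

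\begin{proposition}[The assumptions cannot be dropped]\label{prop:counter}
Each of the following classes contains a family for which no sequence of decoders is universal.
\begin{enumerate}[label=(\alph*)]
\item Two-state channels with positive transition probabilities and uncountable alphabets.
\item Binary-input, binary-output Markov channels that satisfy (M1) and (M2) and have a positive recurrent countable hidden state.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $M=2$ and uniform inputs. Both families are indexed by $\theta\in\{0,1\}^{\mathbb N}$. In each we exhibit events $F_n$, determined by the hidden states and with probability not depending on $\theta$, that have the following property. If $\theta$ is drawn uniformly, then conditionally on $F_n$ the output is independent of the message and codebook.

Given such events, any decoder has conditional error $1/2$ on average over $\theta$. Its conditional error is then at least $1/4$ on a set of $\theta$ of measure at least $1/3$. Some $\theta$ belongs to infinitely many of these sets. For that channel,
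\begin{equation}\label{eq:io}
\eps_n(2)\ge\PP(F_n)/4\quad\text{for infinitely many }n.
\end{equation}

(a) Let $\X=\{0,1\}^{\mathbb N}$ and $\Y=\X\cup\{*\}$. Let $\Xi_0=0$, and let the later states be i.i.d.\ Bernoulli$(3/4)$, independently of the inputs. Put $Y_t=X_t+\theta$ if $\Xi_t\ne\Xi_{t-1}$, and $Y_t=*$ otherwise. One change of state almost surely identifies the codeword to an informed decoder, so $\eps_n^*(2)\le4^{-n}$. On $F_n=\{\Xi_1=\cdots=\Xi_n=1\}$, the only output other than $*$ is $X_1+\theta$. Since $\PP(F_n)=(3/4)^n$, \eqref{eq:io} contradicts \eqref{eq:universal}.

(b) Let $S_0=1$ and $r_s=\min\{1/100,3/s\}$. From state $s$, move to $s+1$ with probability $1-r_s$. Otherwise jump to a fresh state with law $\pi(s')=2^{-s'}$, $s'\ge1$. Put $Y_t=X_t+\theta_{S_t}$. Conditions (M1) and (M2) hold with $d=g=1$. The mean time to a jump from $s$ is $O(s)$, so the chain is positive recurrent.

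Let $\varrho$ be the law of the noise string $(\theta_{S_t})_{t\le n}$. From any state, the square roots of the transition probabilities sum to at most $1+\frac1{10}\sum_{s\ge1}2^{-s/2}<5/4$. Hence $\sum_z\sqrt{\varrho(z)}\le(5/4)^n$. Lemma~\ref{lem:wealth}, applied to the bet $2^n\sqrt{\varrho(x+y)}/\sum_z\sqrt{\varrho(z)}$, gives
\[
\eps_n^*(2)\le2\cdot2^{-n}\Big(\sum_z\sqrt{\varrho(z)}\Big)^2\le2\,(25/32)^n.
\]
Let $F_n$ be the event of no jump by time $n$. On it the noise is $(\theta_2,\ldots,\theta_{n+1})$. Its probability is $\prod_{s\le n}(1-r_s)$, which is of order $n^{-3}$. Again \eqref{eq:io} contradicts \eqref{eq:universal}.
\end{proof}

\begin{proposition}[No uniform guarantee for all memoryless channels]\label{prop:nonuniform}
Let $\X=\{0,1\}^{\mathbb N}$ with uniform $P$, and let $\Y=\{0,1\}$. For every $n$, $M$, and decoder, some memoryless channel has $\eps_n(M)\ge1/4$ and $\eps_n^*(M)\le M(3/5)^n$.
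\end{proposition}
\begin{proof}
Let $Y_t=\phi(X_t)$, where $\phi$ is a uniformly random Boolean function of the first $N$ bits. Whenever the transmitted symbols have distinct $N$-bit prefixes, the output averaged over $\phi$ is uniform given the message and codebook. As $N\to\infty$, the average error probability is therefore at least $1/2-o(1)$. Also $p=P(\phi=1)$ tends to $1/2$ in probability. Some $\phi$ thus has error at least $1/4$ and $p^2+(1-p)^2\le3/5$. For this channel, an incorrect codeword agrees with the output with probability at most $(3/5)^n$.
\end{proof}

\section{Discussion}
A wealth process built from finite partitions determines a decoder, and its regret bound remains valid on the rare paths that cause errors. Applied under a tilted law, that bound limits the information in every block at every resolution. Universality follows whenever the limiting blocks can be joined into a long path at negligible cost. No joining is needed for memoryless channels. A recorded sequence of boundary states suffices for finite-state channels, and short bridges suffice under (M1)--(M3).

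The counterexamples identify two obstructions. A rare transition can reveal infinite information that cannot be learned from one occurrence. A hidden state can also spend a whole transmission in a region that no fixed resolution describes. Nonsingularity excludes the first obstruction and (M3) excludes the second. We have not shown that these conditions are necessary for each individual channel family.

Each codeword is scored using counts alone, but the decoder examines the entire codebook, and our argument gives no rate for the $o(n)$ term. Spherical ensembles and noiseless recursive input filters are not covered. Extending the result to them, and obtaining finite-length bounds under smoothness assumptions, remain open.

\end{document}
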